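\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\half}{\tfrac12}
\newcommand{\one}{\mathbf 1}
\newcommand{\three}{\mathbf 3}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\gJ}{\mathfrak J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}

\title{The Yang-Baxter Equation for a Chain\\ with Arbitrary $\su(2|2)$ Central Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the S-matrix with centrally extended $\su(2|2)$ symmetry obeys the Yang-Baxter equation, assuming no relation among the central charges. A two-particle intertwiner rotates the charges about their sum, and this rotation defines a rapidity difference. Apart from explicit degenerate cases, the Yang-Baxter equation holds if and only if these differences are additive. We thus obtain factorised scattering with $3L$ parameters on $L$ sites. It contains the $(L+2)$-parameter family of AdS/CFT and the Hubbard model. We also prove that the constraint which Beisert imposed on that family is necessary. We then construct Bethe wave functions, which lead to Lieb-Wu equations on hyperelliptic curves. Finally, we associate a Bethe-solvable generalised Hubbard chain to every solution of the defocusing Ablowitz-Ladik equation. Among these are static chains with elliptically modulated couplings.
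\end{abstract}

\section{Introduction and Overview}

The planar AdS/CFT correspondence and the one-dimensional Hubbard model share a solution of the Yang-Baxter equation (YBE). It is the magnon S-matrix \cite{B05} of the former and Shastry's R-matrix \cite{Shastry} of the latter. Beisert \cite{B06} identified the two and explained the YBE by the representation theory of centrally extended $\su(2|2)$. A fundamental multiplet of this algebra carries central charges $(C,P,K)$ with $C^2-PK=\frac14$. Once the outgoing charges are chosen, symmetry fixes the S-matrix, and the YBE reduces to a scalar condition.

The solution of this condition in \cite{B06} involves two choices. Firstly, each particle keeps its charge $C$, which leads to the rule
\begin{equation}\label{rule}
C'_j=C_j,\qquad P'_j=K_j\,\frac{P_1+P_2}{K_1+K_2},\qquad K'_j=P_j\,\frac{K_1+K_2}{P_1+P_2}.
\end{equation}
Secondly, any three neighbours are subject to the constraint
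\begin{equation}\label{constraint}
\frac{P_2(P_1+P_2+P_3)}{P_1P_3}=\frac{K_2(K_1+K_2+K_3)}{K_1K_3}.
\end{equation}
This leaves $L+2$ parameters on $L$ sites. The constraint was motivated by the bootstrap, and whether it is minimal was left open.

The subject has since grown to include Yangian symmetry \cite{B07}, algebraic and coordinate Bethe ans\"atze \cite{MM,dL}, long representations \cite{AdLT}, a two-layer construction \cite{MST} and a study of the homogeneous Hamiltonians \cite{FQ}. Closest to our work, Agarwal, Beisert and McLoughlin \cite{ABM} found the two-particle intertwiner for arbitrary charges, as a three-dimensional scattering amplitude. Gadde and Rastelli \cite{GR} observed that the YBE fails for a variant with two different couplings. At the classical level, the AdS/CFT r-matrix follows from that of the three-dimensional Poincar\'e superalgebra by a reduction which confines the charges to one direction, see \cite{BIM}. As far as we know, the quantum YBE for these multiplets has been established only within the kinematics \eqref{rule}, \eqref{constraint} and its limits and overall rotations.

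Here we drop both choices. After preparations in Section \ref{sec:alg}, we obtain the main results in Section \ref{sec:scat}. We assign a number $\delta$ to each two-particle intertwiner. The YBE holds for \emph{all} central charges provided that $\delta=u_j-u_i$, with freely chosen rapidities $u_j$. Conversely, every non-degenerate Yang-Baxter relation among these intertwiners is of this form. We also show that under the rule \eqref{rule} the YBE forces \eqref{constraint}, which answers the question of \cite{B06}.

In Section \ref{sec:bethe} we construct wave functions for any number of excitations and derive the Bethe equations. Their rational curve is replaced by a hyperelliptic one. In Section \ref{sec:hub} we turn to Hamiltonians. The two-parameter family of generalised Hubbard chains in \cite{B06} becomes the plane-wave case of a family labelled by solutions of the Ablowitz-Ladik equation \cite{AL}.

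Several ingredients are borrowed. The reduction of the YBE to two states is from \cite{B06}, and the idea of wave functions compatible with the S-matrix is from \cite{B05}. The map that we find on the central charges is a known Yang-Baxter map for classical spins \cite{Ves,KP}, and we treat it by the realisation method of \cite{BGK}. Quantum R-matrices lying over a Yang-Baxter map were introduced for quantum groups at roots of unity in \cite{KR}. A general framework for quantum systems on classical integrable backgrounds is given in \cite{LRS}.

\section{Centrally Extended $\su(2|2)$}\label{sec:alg}

\subsection{Fundamental Multiplet}

The multiplet consists of bosons $\phi^a$ and fermions $\psi^\alpha$, which are doublets of the two $\su(2)$ subalgebras. In \cite{B06} it is labelled by $a,b,c,d$ with $ad-bc=1$, $P=ab$, $K=cd$ and $C=\half(ad+bc)$. We arrange these labels in two spinors,
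\begin{equation}
\lambda=\begin{pmatrix}a\\-c\end{pmatrix},\qquad \mu=\begin{pmatrix}-b\\ d\end{pmatrix},\qquad
\br{\lambda\mu}:=\lambda^1\mu^2-\lambda^2\mu^1=1 .
\end{equation}
The supercharges form doublets of the outer automorphism $\mathrm{SL}(2)$. Contracted with a row vector $\chi$, they act as
\begin{equation}
\gJ^{a\alpha}(\chi)\ket{\phi^b}=(\chi\lambda)\,\varepsilon^{ab}\ket{\psi^\alpha},\qquad
\gJ^{a\alpha}(\chi)\ket{\psi^\beta}=(\chi\mu)\,\varepsilon^{\alpha\beta}\ket{\phi^a},
\end{equation}
where $\varepsilon^{12}=\varepsilon_{12}=1$. Let $\tilde\mu=(d,b)$, so that $\tilde\mu x=\br{x\mu}$. The central charges are encoded in a projector,
\begin{equation}
\Pi=\lambda\tilde\mu=\frac12+\begin{pmatrix}C&P\\-K&-C\end{pmatrix}.
\end{equation}
The \emph{rescaling} $(\lambda,\mu)\to(t\lambda,\mu/t)$ preserves $\Pi$. It is implemented by $t^{\cF}$, where $\cF$ equals $0$ on $\phi$ and $1$ on $\psi$. On a chain the generators act as graded sums over the sites, and no markers are needed.

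We use two facts from \cite{B06}, both valid for generic total charge. A product of two fundamental multiplets is irreducible. A product of three is a direct sum of two inequivalent irreducible multiplets, which contain $\ket{\phi^1\phi^1\phi^1}$ and $\ket{\psi^1\psi^1\psi^1}$, respectively.

\subsection{Pairs of Multiplets}

\paragraph{Invariants.}
For two sites define
\begin{equation}
n=\br{\lambda_2\mu_1},\qquad m=\br{\lambda_1\mu_2},\qquad q=\br{\lambda_1\lambda_2},\qquad r=\br{\mu_1\mu_2}.
\end{equation}
Expanding either pair of spinors in the other gives
\begin{equation}\label{schouten}
\begin{aligned}
\lambda_2&=n\lambda_1+q\mu_1,&\qquad \mu_2&=m\mu_1-r\lambda_1,\\
\lambda_1&=m\lambda_2-q\mu_2,&\qquad \mu_1&=n\mu_2+r\lambda_2,
\end{aligned}
\end{equation}
and $s:=nm=1-qr$. The total charge $\sC=\Pi_1+\Pi_2-1$ obeys $\sC^2=s$ and
\begin{equation}\label{Cact}
\sC\lambda_1=m\lambda_2,\qquad \sC\lambda_2=n\lambda_1,\qquad \sC\mu_1=-n\mu_2,\qquad \sC\mu_2=-m\mu_1 .
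\end{equation}

\paragraph{Supercharges.}
The sixteen states form two triplets $\three_\phi=\ket{\phi^{\{a}\phi^{b\}}}$, $\three_\psi=\ket{\psi^{\{\alpha}\psi^{\beta\}}}$, two singlets $\one_\phi=\varepsilon_{ab}\ket{\phi^a\phi^b}$, $\one_\psi=\varepsilon_{\alpha\beta}\ket{\psi^\alpha\psi^\beta}$, and two bi-doublets $e_1=\ket{\psi^\alpha\phi^a}$, $e_2=\ket{\phi^a\psi^\alpha}$. We omit the index structure, which is fixed by $\su(2)\times\su(2)$. With $x_j=\chi\lambda_j$ and $y_j=\chi\mu_j$, the supercharge $\gJ(\chi)$ acts as
\begin{equation}\label{Jact}
\begin{aligned}
\three_\phi&\mapsto x_1e_1+x_2e_2,\qquad & \three_\psi&\mapsto y_1e_2-y_2e_1,\\
\one_\phi&\mapsto x_2e_2-x_1e_1, & \one_\psi&\mapsto -y_2e_1-y_1e_2,\\
e_1&\mapsto y_1\three_\phi-x_2\three_\psi+\half(y_1\one_\phi+x_2\one_\psi),\qquad &
e_2&\mapsto y_2\three_\phi+x_1\three_\psi+\half(x_1\one_\psi-y_2\one_\phi).
\end{aligned}
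\end{equation}

\paragraph{Rotation Generator.}
Define an $\su(2)\times\su(2)$ invariant operator $\Omega$ which vanishes on both triplets and acts otherwise as
\begin{equation}\label{Omega}
\Omega e_1=ne_2,\quad \Omega e_2=me_1,\quad
\Omega\one_\phi=-2\,\one_\phi-2q\,\one_\psi,\quad
\Omega\one_\psi=2r\,\one_\phi+2\,\one_\psi .
\end{equation}
Its square is $s$ on the bi-doublets and $4s$ on the singlets. It satisfies
\begin{equation}\label{comm}
[\Omega,\gJ(\chi)]=\gJ(\chi\sC).
\end{equation}
To see this, note that $\chi\to\chi\sC$ sends $(x_1,x_2,y_1,y_2)$ to $(mx_2,nx_1,-ny_2,-my_1)$. On the triplets \eqref{comm} is then immediate from \eqref{Jact}. On the other states it follows from four consequences of \eqref{schouten}:
\begin{equation}
\begin{aligned}
\gJ\Omega\one_\phi&=2(mx_2e_1-nx_1e_2),&\quad \Omega(y_1\one_\phi+x_2\one_\psi)&=2n(x_1\one_\psi-y_2\one_\phi),\\
\gJ\Omega\one_\psi&=-2(my_1e_1+ny_2e_2),&\quad \Omega(x_1\one_\psi-y_2\one_\phi)&=2m(y_1\one_\phi+x_2\one_\psi).
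\end{aligned}
\end{equation}

\section{Scattering Matrix}\label{sec:scat}

For a chain, let $\sA$ be the matrix with columns $\lambda_j$ and $\sB$ the matrix with rows $\tilde\mu_j$. Then $\sA\sB=\sum_j\Pi_j$, and $\sN=\sB\sA-1$ has zero diagonal. We always assume $s\neq0$ for a pair of sites that scatter.

\subsection{Pairwise Scattering}

\paragraph{Intertwiners.}
For two sites $\sN_{12}=n$ and $\sN_{21}=m$. A \emph{scattering} is a change of labels
\begin{equation}
\sA\to\sA G,\qquad \sB\to G^{-1}\sB,
\end{equation}
with $G\in\mathrm{GL}(2)$ such that $G^{-1}\sN G$ again has zero diagonal. The latter matrix has eigenvalues $\pm\sqrt s$, so it is conjugate to $\sN$ by a diagonal matrix. Therefore
\begin{equation}
G=e^{\theta\sN}\diag(t_1,t_2).
\end{equation}
This rotates all four spinors by $e^{\theta\sC}$ and then rescales them. By \eqref{comm}, the old and new representations are intertwined by
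\begin{equation}\label{S}
\cS=t_1^{\cF_1}\,t_2^{\cF_2}\,e^{\theta\Omega}.
\end{equation}
This operator depends only on $G$ and the initial labels. It acts as $1$ on $\three_\phi$, as $e_k\mapsto\sum_lG_{kl}e_l$ on the bi-doublets, and as $\det G$ on $\three_\psi$.

For $s\ne0,1$ there are no other invertible intertwiners between pairs of fundamental multiplets, up to a factor. Indeed, $\sA$ and $\sB$ are then invertible, so any two pairs with the same total charge are related by a unique $G$. Moreover \eqref{Jact} shows that $\three_\phi$ generates all states. In particular, \eqref{S} is another form of the matrix in \cite{ABM}.

\paragraph{Rapidity Difference.}
To a scattering we assign the number
\begin{equation}\label{delta}
\delta=\frac{nG_{21}}{G_{11}}=\frac{mG_{12}}{G_{22}}=\sqrt s\,\tanh(\theta\sqrt s),
\end{equation}
which is unaffected by rescalings. Every value with $\delta^2\ne s$ occurs, and up to rescalings $G=1+\delta\sN/s$. For $\delta=0$ the charges stay in place, and for $\delta=\infty$ they are permuted. In all other cases no entry of $G$ vanishes. A scattering with $\delta$ is undone by one with $-\delta$.

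\subsection{Factorised Scattering}

\paragraph{Rapidities.}
Let particle $j$ carry an arbitrary rapidity $u_j$. We denote by $\cS_{ij}$ the scattering of particle $i$ with its right neighbour $j$ at
\begin{equation}\label{add}
\delta=u_j-u_i .
\end{equation}
Afterwards the two rapidities have changed places. Write $\sN_\pm$ for the strictly upper and lower triangular parts of $\sN$, and set
\begin{equation}
X=\diag(u_j)+\sN_+,\qquad Y=\diag(u_j)-\sN_-,\qquad X-Y=\sN .
\end{equation}
For two sites, \eqref{delta} shows that \eqref{add} is equivalent to the first column of $G$ being an eigenvector of $X$ with eigenvalue $u_2$. It is also equivalent to the second column being an eigenvector of $Y$ with eigenvalue $u_1$.

Now embed $G$ as a block for two adjacent sites of a chain. Then $G^{-1}XG$ is upper triangular, $G^{-1}YG$ is lower triangular, and both have the two rapidities exchanged on the diagonal. Their difference is the new $\sN$. Hence
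\begin{equation}\label{XY}
X'=G^{-1}XG,\qquad Y'=G^{-1}YG
\end{equation}
are the matrices associated with the scattered chain. Expanding in powers of $\sN_+$ one also finds
\begin{equation}\label{mono}
\mathcal M(v):=\cL_1(v)\cdots\cL_L(v)=1+\sA(v-X)^{-1}\sB,\qquad \cL_j(v)=1+\frac{\Pi_j}{v-u_j}.
\end{equation}
Thus $\mathcal M(v)$ is invariant under scattering.

\paragraph{Yang-Baxter Equation.}
\emph{Take three sites with any labels and any rapidities, such that $s\neq0$ and $s\ne\delta^2$ in each of the six scatterings below. Then both sequences lead to the same central charges. When the final labels are rescaled to agree,}
\begin{equation}\label{YBE}
\cS_{23}\,\cS_{13}\,\cS_{12}=\cS_{12}\,\cS_{13}\,\cS_{23}.
\end{equation}

Let $\Gamma$ and $\Gamma'$ be the products of the three $G$'s in the two sequences, and suppose first that the $u_j$ are distinct. By \eqref{XY}, both products conjugate $X$ to an upper triangular matrix with diagonal $(u_3,u_2,u_1)$. The invariant flag with this order of eigenvalues is unique, so $\Gamma^{-1}\Gamma'$ is upper triangular. The same argument for $Y$ shows that it is lower triangular. It is therefore a rescaling, and matching the final labels gives $\Gamma=\Gamma'$.

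Both sides of \eqref{YBE} are now intertwiners between the same representations. They act as $1$ on $\ket{\phi^1\phi^1\phi^1}$ and as $\det\Gamma$ on $\ket{\psi^1\psi^1\psi^1}$. For generic labels these two states generate the whole space, which proves \eqref{YBE}. Rescalings of intermediate labels cancel, so we may take each $G$ to be $1+\delta\sN/s$, followed by the final rescaling. Then everything is continuous in the labels and rapidities, and the general case follows.

Together with $\cS_{21}\cS_{12}=1$, this gives factorised scattering on $L$ sites with $2L$ free central charges and $L$ free rapidities.

\subsection{Necessity of Rapidities}\label{sec:nec}

Consider any two sequences of scatterings, at positions $(12),(23),(12)$ and $(23),(12),(23)$, with common initial and final labels. We call them \emph{non-degenerate} if
\begin{equation}\label{nondeg}
\delta\neq0,\infty\ \text{ in all six scatterings},\qquad \sC_{\rm tot}^2\neq\tfrac14,
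\end{equation}
where $\sC_{\rm tot}=\Pi_1+\Pi_2+\Pi_3-\frac32$. Some such condition is needed, since with three trivial scatterings the YBE includes the group law for $e^{\theta\Omega}$. We shall prove the converse of \eqref{YBE}:

\emph{If two non-degenerate sequences give proportional products of S-matrices, there exist $u_1,u_2,u_3$ such that all six scatterings obey \eqref{add}.}

\paragraph{Frames.}
The factor of proportionality is $1$, as seen on $\ket{\phi^1\phi^1\phi^1}$. On states with one $\psi^1$ and two $\phi^1$'s each S-matrix acts by its $G$, so $\Gamma=\Gamma'$. The columns of the partial products of $G$'s thus form six bases of $\mathbb C^3$, one for each order $(ijk)$ of the particles. We call them frames. The operator $\sN$ has zero diagonal in every frame.

Let $f_i$ be the first vector of the two frames beginning with $i$, and $l_k$ the last vector of the two frames ending with $k$. No entry of a block $G$ or $G^{-1}$ vanishes. Hence in the frame $(ijk)$ the first two vectors span the same plane as $f_i,f_j$, and the last two span the same plane as $l_j,l_k$. For the same reason the $f$'s and the $l$'s are bases.

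Write $f_j=\sum_il_iT_{ij}$. In the frame $(ijk)$, the first coordinate is proportional to the $l_i$-coordinate and the last to the $f_k$-coordinate. The first coordinates of $f_i,f_j$ and the last coordinates of $l_j,l_k$ are non-zero. So no entry of $T$ or $T^{-1}$ vanishes.

For any triple $u$, define operators $X_u$ and $Y_u$ by
\begin{equation}
X_uf_i=u_if_i,\qquad Y_ul_i=u_il_i .
\end{equation}
In the frame $(ijk)$ they are upper and lower triangular, respectively, and both have diagonal $(u_i,u_j,u_k)$. The key fact is:
\begin{equation}\label{lemma}
\text{\emph{an operator with zero diagonal in all six frames has the form }}X_u-Y_u .
\end{equation}

\paragraph{Counting.}
In the basis $f$, such operators $Z$ are the solutions of seven linear equations,
\begin{equation}\label{seven}
(TZ)_{ii}=0,\qquad (ZT^{-1})_{kk}=0,\qquad \tr Z=0 .
\end{equation}
The operators $X_u-Y_u$ are solutions. They form a two-dimensional space, because only scalar diagonal matrices commute with $T$. It thus suffices to show that the seven equations are independent.

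A dependence is a relation $DT+T^{-1}D'=\omega$, with diagonal matrices $D,D'$ and a number $\omega$. Its off-diagonal entries show that if one diagonal entry of $D$ or $D'$ vanishes, the relation is trivial. A non-trivial relation is therefore unique up to a factor, and $D,D'$ are invertible.

Suppose that there is one, and put $T'=DT$. Then $DD'=\omega T'-T'^2$ commutes with $T'$, so it is scalar. Thus $T'$ obeys a quadratic equation. Being a $3\times3$ matrix, it is a scalar plus a matrix of rank one, and the latter has no zero entries. Such a matrix becomes symmetric after conjugation by a diagonal matrix. By rescaling the $f$'s and $l$'s we may therefore assume that $T$ is symmetric.

Every $Z$ with $TZ$ antisymmetric now solves \eqref{seven}. These $Z$ form a three-dimensional space. As there is only one relation, they are all the solutions. In particular $T\sN$ is antisymmetric, so $\det\sN=0$. Then $\sB\sA$ has the eigenvalue $1$, and so does $\sA\sB=\sC_{\rm tot}+\frac32$. This means $\sC_{\rm tot}^2=\frac14$, contrary to \eqref{nondeg}, and \eqref{lemma} is proved.

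Finally, apply \eqref{lemma} to $\sN$. In every frame $X_u$ equals the diagonal matrix of rapidities plus $\sN_+$. So each scattering obeys \eqref{XY}, which is equivalent to \eqref{add}. This proves the converse.

\subsection{Constrained Labels}

We return to the rule \eqref{rule}, which gives the same final charges for both sequences \cite{B06}. We assume that it is defined, and that $s\ne0,1$ and $P_iK_j\neq P_jK_i$, in all six scatterings. We further assume that the $C_j$ are distinct, $P_jK_j\ne0$ and $\sC_{\rm tot}^2\ne\frac14$. All of these conditions hold generically.

\emph{Under these assumptions, the YBE holds for the rule \eqref{rule} if and only if there are $g,z_0,\dots,z_3$ with}
\begin{equation}\label{param}
P_k=g(z_{k-1}-z_k),\qquad K_k=g(1/z_{k-1}-1/z_k).
\end{equation}
This is the solution of \eqref{constraint} used in \cite{B06}. The two sides of \eqref{constraint} are the cross ratios of the $z_k$ and of the $1/z_k$.

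\paragraph{Rapidity Difference.}
The matrix $\Delta=\Pi_1-\Pi_2$ anticommutes with $\sC$, so scattering maps it to $e^{2\theta\sC}\Delta$. The rule reverses the sign of $\Delta_{11}=C_1-C_2$, and it is not the permutation. Since $e^{2\theta\sC}+1$ is a non-zero multiple of $1+\delta\sC/s$, and $(\sC\Delta)_{11}=P_1K_2-P_2K_1$, we get
\begin{equation}\label{deltarule}
\delta=\frac{s\,(C_2-C_1)}{P_1K_2-P_2K_1}
=\frac{C_1(P_2K+K_2P)-C_2(P_1K+K_1P)}{P_1K_2-P_2K_1}.
\end{equation}
Here $P=P_1+P_2$ and $K=K_1+K_2$, and the second form uses $C_j^2=\frac14+P_jK_j$. In particular, \eqref{nondeg} holds.

The rule preserves the form \eqref{param} and exchanges the ratios $e^{ip_k}=z_k/z_{k-1}$. For such charges \eqref{deltarule} becomes \eqref{add} with
\begin{equation}
u_k=-iC_k\cot(\half p_k).
\end{equation}
So the YBE of \cite{B06} is a special case of \eqref{YBE}.

\paragraph{Necessity of the Constraint.}
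Now suppose that the YBE holds. Collect the labels of the three sites in columns $a,b,c,d$, so that $\sB\sA=da^{\mathsf T}-bc^{\mathsf T}$. Each term on the right is an operator independent of the frame. In every frame their diagonal entries for particle $j$ are $\half+C_j$ and $\half-C_j$, respectively. Subtracting operators $X_u$ with these diagonals and applying \eqref{lemma}, we find
\begin{equation}
da^{\mathsf T}=X_\alpha-Y_\beta,\qquad -bc^{\mathsf T}=X_{\alpha'}-Y_{\beta'},
\end{equation}
with $\alpha_j-\beta_j=a_jd_j$ and $\alpha'_j-\beta'_j=-b_jc_j$. The two $X$'s commute, as do the two $Y$'s. Hence
\begin{equation}\label{two}
X_\alpha X_{\alpha'}-Y_\beta Y_{\beta'}
=da^{\mathsf T}X_{\alpha'}-Y_\beta bc^{\mathsf T}
=Y_{\beta'}da^{\mathsf T}-bc^{\mathsf T}X_\alpha .
\end{equation}

Because $s\ne1$, the columns $a,c$ are independent, and so are $b,d$. Apply \eqref{two} to a vector annihilated by $a^{\mathsf T}$ and $c^{\mathsf T}$. It follows that $a^{\mathsf T}X_{\alpha'}$ and $c^{\mathsf T}X_\alpha$ lie in the span of $a^{\mathsf T},c^{\mathsf T}$. We are free to shift $(\alpha,\beta)$ by a constant, and likewise $(\alpha',\beta')$. We can thus arrange that
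\begin{equation}\label{rows}
a^{\mathsf T}X_{\alpha'}=\hat P_0\,c^{\mathsf T},\qquad c^{\mathsf T}X_\alpha=\hat K_0\,a^{\mathsf T}
\end{equation}
for some numbers $\hat P_0,\hat K_0$.

Now \eqref{two} is both a column times $c^{\mathsf T}$ and a column times $a^{\mathsf T}$, so it vanishes. Moreover $a^{\mathsf T}X_{\alpha'}X_\alpha=\hat P_0\hat K_0a^{\mathsf T}$. The number $a^{\mathsf T}f_j$ is the label $a$ of particle $j$ when it stands first, and it is non-zero as $P_j K_j\ne0$. Consequently
\begin{equation}
\alpha_j\alpha'_j=\beta_j\beta'_j=\hat P_0\hat K_0 .
\end{equation}
Put $\hat P_l=\hat P_0+\sum_{k\le l}P_k$ and $\hat K_l=\hat K_0-\sum_{k\le l}K_k$. In the initial frame the $X$'s are upper triangular, and the components of \eqref{rows} give
\begin{equation}
\hat P_{l-1}=\frac{a_l}{c_l}\alpha'_l,\qquad \hat K_{l-1}=\frac{c_l}{a_l}\alpha_l,\qquad\text{hence}\qquad
\hat P_l=\frac{a_l}{c_l}\beta'_l,\qquad \hat K_l=\frac{c_l}{a_l}\beta_l .
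\end{equation}
The product $\hat P_l\hat K_l$ therefore has a common value $-g^2$ for $l=0,\dots,3$. If $g=0$, the points $(\hat P_l,\hat K_l)$ would alternate between the two axes. Then $P_1+P_2$ or $K_1+K_2$ would vanish, and \eqref{rule} would be undefined. So $g\ne0$, and $z_l=-\hat P_l/g$ gives \eqref{param}.

\section{Bethe Ansatz}\label{sec:bethe}

\subsection{Wave Functions}

We take $\phi^1$ as the vacuum, $\psi^\alpha$ as one excitation and $\phi^2$ as two. Excitation $k=1,\dots,N$ carries a number $v_k$ and a row vector $\chi_k$. We assume $v_k\ne u_j$ and $v_{kl}:=v_k-v_l\neq\pm1$. The vector propagates along the chain according to
\begin{equation}\label{prop}
\chi_{k,1}=\chi_k,\qquad \chi_{k,j+1}=\chi_{k,j}\,\cL_j(v_k).
\end{equation}
For each order of the excitations there is a spin amplitude $\xi^{k_1\dots k_N}_{\alpha_1\dots\alpha_N}$. One of them is arbitrary, and the others follow from Yang's consistent exchange relations \cite{Yang}
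\begin{equation}\label{exch}
\xi^{\dots lk\dots}=-\frac{1+v_{kl}\mathcal P}{1+v_{kl}}\,\xi^{\dots kl\dots},
\end{equation}
where $\mathcal P$ permutes the two spin indices concerned.

At a given site $j$ we abbreviate
\begin{equation}
x_k=\chi_{k,j}\lambda_j,\quad y_k=\chi_{k,j}\mu_j,\quad \hat x_k=\frac{x_k}{v_k-u_j},\quad W_{kl}=\hat x_ky_l-y_k\hat x_l .
\end{equation}
A site holding no excitation, the excitation $k$, or the pair $k,l$ is assigned the respective factor
\begin{equation}\label{factors}
\ket{\phi^1},\qquad \hat x_k\ket{\psi^\alpha},\qquad \frac{W_{kl}}{1+v_{kl}}\,\varepsilon^{\alpha\beta}\ket{\phi^2}.
\end{equation}
The factor is zero for three or more excitations. The wave function $\Psi$ is the sum, over all assignments of excitations to sites, of the product of these factors contracted with $\xi$ in the order of the sites. By \eqref{exch}, the order within a pair does not matter.

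\subsection{Compatibility with Scattering}

We claim that \emph{for any $N$ and any scattering that obeys \eqref{add},}
\begin{equation}\label{cov}
\cS\,\Psi=\Psi',
\end{equation}
\emph{where $\Psi'$ is the wave function on the scattered chain with the same $v_k,\chi_k,\xi$.} The proof rests on the action of the supercharges.

\paragraph{Removing an Excitation.}
The bracket $[\chi,\chi']=(\chi\mu)(\chi'\lambda)-(\chi\lambda)(\chi'\mu)$ is the same for all labels. Let $\Psi^{\rm first}_{k,\beta}$ and $\Psi^{\rm last}_{k,\beta}$ be the wave functions of the excitations other than $k$, using the amplitudes in which $k$ stands first or last with spin $\beta$. Then
\begin{equation}\label{lower}
\gJ^{1\alpha}(\chi_0)\Psi=\varepsilon^{\alpha\beta}\sum_k\Big((-1)^{N-1}[\chi_0,\chi_k\mathcal M(v_k)]\,\Psi^{\rm last}_{k,\beta}-[\chi_0,\chi_k]\,\Psi^{\rm first}_{k,\beta}\Big).
\end{equation}
It suffices to show this for one site. In the graded sum over sites, the terms with $k$ standing between two sites then cancel in pairs. For one site, with $x_0=\chi_0\lambda$ and $y_0=\chi_0\mu$,
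\begin{equation}
[\chi_0,\chi_k]=y_0x_k-x_0y_k,\qquad [\chi_0,\chi_k\cL(v_k)]=[\chi_0,\chi_k]+y_0\hat x_k .
\end{equation}
For $N=0$ and $N\geq4$ both sides of \eqref{lower} vanish. For $N=1$ both equal $y_0\hat x_1\varepsilon^{\alpha\beta}\xi_\beta\ket{\phi^1}$.

For $N=2$, the spin-symmetric part of $\xi^{kl}$ is odd under $k\leftrightarrow l$. It multiplies $y_0\hat x_1\hat x_2$ and drops out. The remaining part is $\half\varepsilon_{\beta\gamma}(1+v_{kl})\sigma_{kl}$ with $\sigma_{lk}=-\sigma_{kl}$. Using $x_k=(v_k-u)\hat x_k$, the right-hand side becomes
\begin{equation}
\half\ket{\psi^\alpha}\sum_{k\neq l}\sigma_{kl}\,\hat x_l\big(2y_0x_k-2x_0y_k+(1-v_{kl})y_0\hat x_k\big)=x_0W_{12}\sigma_{12}\ket{\psi^\alpha},
\end{equation}
which is the left-hand side.

For $N=3$ the left-hand side vanishes. Let $\xi_{\rm L}$ and $\xi_{\rm R}$ be the doublets obtained by contracting the first two or the last two spin indices with $\varepsilon$. Permuting the first two indices maps $(\xi_{\rm L},\xi_{\rm R})$ to $(-\xi_{\rm L},\xi_{\rm L}+\xi_{\rm R})$. Permuting the last two maps it to $(\xi_{\rm L}+\xi_{\rm R},-\xi_{\rm R})$. Substitution then shows that \eqref{exch} is solved by
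\begin{equation}
\xi_{\rm L}^{klm}=\pm(1+v_{kl})(\tau_0-\tau_1v_m),\qquad
\xi_{\rm R}^{klm}=\pm(1+v_{lm})(\tau_0-\tau_1-\tau_1v_k),
\end{equation}
where the sign is that of the permutation $klm$. The doublets $\tau_0,\tau_1$ can be fitted to any $\xi^{123}$, because $1+v_{13}\ne0$. The right-hand side of \eqref{lower} is thus proportional to
\begin{equation}
\sum_{\rm cyclic}W_{lm}\big([\chi_0,\chi_k]\tau_1+y_0\hat x_k(\tau_0-\tau_1v_k)\big)
=\sum_{\rm cyclic}W_{lm}\big(y_0(\tau_0-\tau_1u)\hat x_k-x_0\tau_1y_k\big).
\end{equation}
This vanishes, since $\sum W_{lm}\hat x_k$ and $\sum W_{lm}y_k$ are determinants with two equal rows.

\paragraph{Induction.}
Consider \eqref{cov} for two sites. It is trivial for $N=0$. Suppose that it holds for $N-1$. By \eqref{lower} and the invariance of $\mathcal M$, the difference $\cS\Psi-\Psi'$ is annihilated by all $\gJ^{1\alpha}$. These supercharges generate the part of the algebra that lowers the excitation number. The difference therefore generates a submodule which does not contain the vacuum. For generic labels it must vanish by irreducibility, and for all labels by continuity.

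On a longer chain, $\Psi$ is a sum of products of wave functions for the two scattering sites and for the sites on either side. The part on the right depends on the two sites only through the invariant product $\cL_j\cL_{j+1}$. This proves \eqref{cov}.

\subsection{Periodic States}

Close the chain with a twist $\kappa\in\mathrm{SL}(2)$, so that site $j+L$ has spinors $\kappa\lambda_j,\kappa\mu_j$ and rapidity $u_j$. Choose $\chi_k$ to be an eigenvector, $\chi_k\mathcal M(v_k)\kappa=w_k\chi_k$. Then $(v_k,w_k)$ lies on the curve
\begin{equation}\label{curve}
w^2-w\tr\big(\mathcal M(v)\kappa\big)+\prod_{j=1}^L\Big(1+\frac1{v-u_j}\Big)=0,
\end{equation}
which is hyperelliptic of genus up to $L-1$. Under $j\to j+L$ the pair $(x_k,y_k)$ is multiplied by $w_k$. Suppose that for each $k$
\begin{equation}\label{period}
w_k\,\xi^{\dots k}_{\dots\beta}=(-1)^{N-1}\,\xi^{k\dots}_{\beta\dots}.
\end{equation}
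Then the wave function on the sites $2,\dots,L+1$ is the graded cyclic shift of the one on $1,\dots,L$. In other words, $\Psi$ is periodic.

By \eqref{exch}, the condition \eqref{period} is Yang's eigenvalue problem \cite{Yang}. It is solved by the Bethe vectors of the Heisenberg chain with inhomogeneities $v_k$. With auxiliary roots $\nu_a$, the Bethe equations are
\begin{equation}\label{BAE}
w_k=\prod_a\frac{v_k-\nu_a+\half}{v_k-\nu_a-\half},\qquad
\prod_{k}\frac{\nu_a-v_k+\half}{\nu_a-v_k-\half}=\prod_{b\neq a}\frac{\nu_a-\nu_b+1}{\nu_a-\nu_b-1}.
\end{equation}
These are the Lieb-Wu equations \cite{LW} with the momenta placed on \eqref{curve}. In the kinematics of \cite{B06} the curve is rational, and it is parametrised by the Bethe root called $y$ there.

\section{Hubbard Chains}\label{sec:hub}

\subsection{Hamiltonians}

Let $\gamma$ be real, and let $Q_j(t)$ with $|Q_j|<1$ solve the Ablowitz-Ladik equation
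\begin{equation}\label{AL}
i\dot Q_j=\rho_j^2\,(Q_{j+1}+Q_{j-1})-2\gamma Q_j,\qquad \rho_j=\sqrt{1-|Q_j|^2}.
\end{equation}
We define the hermitian Hamiltonian
\begin{equation}\label{H}
\mathcal H=\sum_j\big(h_j-U_j\cF_j\big),\qquad U_j=1+\gamma+\operatorname{Re}(\bar Q_{j-1}Q_j).
\end{equation}
Here $h_j$ acts on the sites $j,j+1$. It vanishes on the triplets and is otherwise given by
\begin{equation}
\begin{aligned}
h_je_1&=\rho_je_2,&\qquad h_j\one_\phi&=-2\rho_j^2\,\one_\phi-2\rho_jQ_j\,\one_\psi,\\
h_je_2&=\rho_je_1,&\qquad h_j\one_\psi&=2\rho_j^2\,\one_\psi-2\rho_j\bar Q_j\,\one_\phi .
\end{aligned}
\end{equation}
In terms of electrons, $\phi^1$ is an empty site and $\phi^2$ a doubly occupied one. Then $\cF=n_\uparrow+n_\downarrow-2n_\uparrow n_\downarrow$ contains the Hubbard interaction, while $h_j$ describes correlated hopping, pair hopping and exchange.

Consider the linear problem
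\begin{equation}\label{lax}
(x,y)_{j+1}=(x,y)_j\,\mathsf T_j(\zeta),\qquad i\partial_t(x,y)_j=(x,y)_j\,\mathsf W_j(\zeta),
\end{equation}
with
\begin{equation}
\mathsf T_j=\frac1{\rho_j}\begin{pmatrix}\zeta&\zeta\bar Q_j\\ Q_j&1\end{pmatrix},\qquad
\mathsf W_j=\begin{pmatrix}\zeta+\zeta^{-1}-U_j&\zeta\bar Q_{j-1}-\bar Q_j\\ Q_j-\zeta^{-1}Q_{j-1}&U_j-2\end{pmatrix}.
\end{equation}
It is a form of the Lax pair of \cite{AL}. Multiplying out its compatibility condition $i\dot{\mathsf T}_j=\mathsf T_j\mathsf W_{j+1}-\mathsf W_j\mathsf T_j$ gives \eqref{AL}.

\subsection{Exact Solutions}

\emph{Set all $u_j=0$. For each excitation take a solution $(x_k,y_k)$ of \eqref{lax} at $\zeta_k=1+1/v_k\neq0$, and take constant amplitudes $\xi$ obeying \eqref{exch}. Then the wave function built from \eqref{factors} solves}
\begin{equation}\label{schr}
i\dot\Psi=\mathcal H\Psi
\end{equation}
\emph{on the infinite chain. If $Q_j$ has period $L$, the solutions have Floquet multipliers $w_k$, and \eqref{period} holds, then $\Psi$ solves \eqref{schr} on the ring.}

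\paragraph{Background.}
We first construct the labels, following the equivalence of \eqref{AL} with a classical spin chain \cite{Ishi}. At $\zeta=1$ we have $\det\mathsf T_j=1$ and $\tr\mathsf W_j=0$. So there is a solution $\Phi_j=(\lambda_j,\mu_j)\in\mathrm{SL}(2)$ of
\begin{equation}
\Phi_{j+1}=\Phi_j\mathsf T_j(1),\qquad i\dot\Phi_j=\Phi_j\mathsf W_j(1).
\end{equation}
By \eqref{schouten}, the bond $(j,j+1)$ has $n=m=1/\rho_j$, $q=Q_j/\rho_j$ and $r=-\bar Q_j/\rho_j$. Hence $s=\rho_j^{-2}$ and $h_j=\Omega/s$. With $B_j=\rho_j^2(\Pi_j+\Pi_{j+1}-1)$ and \eqref{Cact}, the time evolution reads
\begin{equation}\label{flow}
i\dot\lambda_j=(B_{j-1}+B_j-U_j)\lambda_j,\qquad i\dot\mu_j=(B_{j-1}+B_j+U_j)\mu_j .
\end{equation}
Define
\begin{equation}
V_j=\rho_j^2\left(\frac{\Pi_{j+1}\Pi_j}{v}-\frac{\Pi_j\Pi_{j+1}}{v+1}\right).
\end{equation}
In the basis $\Phi_j$, the projector $\Pi_j$ is $\diag(1,0)$, and $\rho_{j-1}^2\Pi_{j-1}$ is the product of the column $(1,-Q_{j-1})^{\mathsf T}$ and the row $(1,\bar Q_{j-1})$. This gives $\Phi_j^{-1}V_{j-1}\Phi_j=\mathsf W_j(\zeta)-\mathsf W_j(1)$. For $\chi_j=(x,y)_j\Phi_j^{-1}$, the system \eqref{lax} therefore becomes
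\begin{equation}\label{chiflow}
\chi_{j+1}=\chi_j\cL_j,\qquad i\dot\chi_j=\chi_jV_{j-1}.
\end{equation}

\paragraph{Local Identity.}
Expand \eqref{cov} to first order in $\delta$, with $u_j=0$, $u_{j+1}=\delta$ and $\theta=\delta/s+O(\delta^3)$. The result is
\begin{equation}
h_j\Psi=\cD_j\Psi .
\end{equation}
Here $\cD_j$ is the variation that moves the four spinors of the bond by $B_j$, and shifts $u_j$ by $+1$ and $u_{j+1}$ by $-1$. Using $\Pi_j\Pi_{j+1}\Pi_j=s\Pi_j$ and $\Pi_{j+1}\Pi_j\Pi_{j+1}=s\Pi_{j+1}$, one finds
\begin{equation}
\cD_j\cL_j=\cL_jV_j,\qquad \cD_j\cL_{j+1}=-V_j\cL_{j+1}.
\end{equation}
So $\cD_j$ changes $\chi_{j+1}$ by $\chi_{j+1}V_j$ and leaves the vectors at all other sites fixed. It thus acts only on the factors \eqref{factors} of the sites $j$ and $j+1$.

The factor of site $j$ is varied by $\cD_{j-1}+\cD_j$, in which the shifts of $u_j$ cancel. By \eqref{flow} and \eqref{chiflow}, this variation equals $i\partial_t$ up to the rescaling generated by $U_j$. That rescaling is supplied by the term $-U_j\cF_j$ in $\mathcal H$. The product rule now gives \eqref{schr} on the infinite chain.

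On the ring, we treat the bond $(L,L+1)$ using the wave function on the sites $2,\dots,L+1$. The factor at site $L+1$, whether varied or not, equals the one at site $1$ times the $w_k$ of the excitations it holds. By \eqref{period} it can be moved back to site $1$, and the same sum results.

\subsection{Static Chains}

If $Q_j$ is independent of time, so is $\mathcal H$. Then $\mathsf W_j\mathsf T_j=\mathsf T_j\mathsf W_{j+1}$, and \eqref{lax} has solutions proportional to $e^{-iEt}$, where $E$ is an eigenvalue of $\mathsf W_j$. On a ring, a solution with a non-degenerate Floquet multiplier is automatically of this kind. Any non-zero $\Psi$ built from such solutions is an eigenstate with energy $\sum_kE_k$.

\paragraph{Plane Waves.}
The solution $Q_j=Ae^{i\vartheta j}$ is static for $\gamma=(1-A^2)\cos\vartheta$. A site-dependent phase of $\psi$ makes $\mathcal H$ homogeneous. This two-parameter family contains the Hamiltonians of \cite{B06}, up to normalisation.

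\paragraph{Elliptic Modulation.}
For real $\eta,\eta_0$ and elliptic modulus $0<k_0\le1$, the addition theorem for $\operatorname{sn}$ gives the static solution
\begin{equation}
Q_j=k_0\operatorname{sn}\eta\,\operatorname{sn}(j\eta+\eta_0),\qquad \gamma=\operatorname{cn}\eta\,\operatorname{dn}\eta .
\end{equation}
It obeys $Q_j^2+Q_{j-1}^2-Q_j^2Q_{j-1}^2-2\gamma Q_jQ_{j-1}=k_0^2\operatorname{sn}^4\eta$. With $\zeta=e^{ip}$, the eigenvalues of $\mathsf W_j$ are therefore
\begin{equation}
E(p)=\cos p-1\pm\sqrt{(\cos p-\operatorname{cn}\eta\operatorname{dn}\eta)^2-k_0^2\operatorname{sn}^4\eta}.
\end{equation}
For generic $\eta$ this is an interacting nearest-neighbour chain with quasi-periodic couplings. When $L\eta$ is a period of $\operatorname{sn}$ it closes to a ring, and the momenta are quantised by \eqref{BAE}. For $k_0=1$ one obtains a chain with a dark soliton, $Q_j=\tanh\eta\,\tanh(j\eta+\eta_0)$.

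\section{Conclusions and Outlook}

We have found all non-degenerate Yang-Baxter relations among the intertwiners of fundamental multiplets of centrally extended $\su(2|2)$. The central charges are unrestricted, and integrability requires only that the scattering angles derive from rapidities. The constraint of \cite{B06} is the exact price for demanding that every particle keep its charge $C$. Without that demand, the nested Bethe ansatz extends to hyperelliptic curves, and the generalised Hubbard chains extend to inhomogeneous and driven ones.

Several questions remain. We have not shown that the Bethe states are complete, and we have not classified the degenerate relations excluded by \eqref{nondeg}. A transfer matrix with a generic auxiliary site changes the background labels, and its action on our wave functions is still to be computed. It would also be interesting to treat bound states in the same way. Finally, \eqref{S} suggests a large-spin limit of the $\mathfrak d(2,1;\alpha)$ chains of \cite{OSS}, in which the background itself would be quantised.

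\end{document}
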